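\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vs}{\vspace{2mm}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[Phase constants via evaluation at the origin]{Phase constants in quantum cluster varieties via evaluation at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fock and Goncharov represent the mutations of a cluster variety by unitary operators on $L^2(\R^n)$, which obey the relations among mutations up to phase constants. H.~K.~Kim proved that all these constants equal $1$, by computing with each type of relation in turn. We give a short proof that treats all relations at once. Every one of the operators maps Schwartz functions to Schwartz functions and leaves the value at the origin unchanged. Hence the only scalar that can be a product of such operators is $1$.
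\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster varieties of Fock and Goncharov \cite{FG09} carry one coordinate chart for each seed, and one passes between charts by mutations $\mu_k$ and relabelings $P_\sigma$. Some sequences of these moves bring a seed back to itself. The standard ones are attached to the Dynkin types $A_1$, $A_1\times A_1$, $A_2$, $B_2$ and $G_2$, and contain $2$, $4$, $5$, $6$ and $8$ mutations respectively.

\vs

In the quantum theory \cite{FG07} \cite{FG09}, a seed of rank $n$ is given the Hilbert space $L^2(\R^n)$, and a mutation is given a unitary intertwiner
$$
{\bf K}^\hbar_k = \Phi^{\hbar_k}({\bf x}^\hbar_k)\, \Phi^{\hbar_k}(\til{\bf x}^\hbar_k)^{-1} \, {\bf K}'_k .
$$
Here $\Phi^{\hbar_k}$ is the non-compact quantum dilogarithm, ${\bf x}^\hbar_k$ and $\til{\bf x}^\hbar_k$ are commuting self-adjoint operators, and ${\bf K}'_k$ is a linear change of variables. Fock and Goncharov showed that the product of the intertwiners along each of the above sequences is a scalar of modulus $1$, but left its value open. Kim \cite[Thm.4.6]{K21} proved that all these \emph{phase constants} are $1$, so that the resulting projective representations are linear ones.

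\vs

Kim's proof \cite[\S4--5]{K21} takes the existence of the constants from \cite{FG09}. It decomposes the intertwiners according to tropical signs, following Kashaev and Nakanishi \cite{KN}, so that the linear parts cancel. The factors involving ${\bf x}^\hbar_k$ are then separated from those involving $\til{\bf x}^\hbar_k$, and the Stone-von Neumann theorem is used to extract pentagon, hexagon and octagon identities. Finally the constants of the two halves are compared, case by case. The earlier version \cite{K16} uses quantum dilogarithm identities to reduce each product to an affine change of variables, and observes that such an operator can be a scalar only if it is the identity.

\vs

The present paper replaces these computations by one property of a single intertwiner. For every Schwartz function $f$ on $\R^n$, the function ${\bf K}^\hbar_k f$ is again Schwartz, and
\begin{align}
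\label{eq:intro}
({\bf K}^\hbar_k f)(0) = f(0).
\end{align}
The reason is that $\til{\bf x}^\hbar_k - {\bf x}^\hbar_k$ is multiplication by a linear function, and the two quantum dilogarithm factors cancel where that function vanishes. If a product of intertwiners equals $c\cdot {\rm Id}$, then applying it to a Gaussian and evaluating at $0$ gives $c=1$.

\vs

The whole proof is in \S\ref{sec:proof}; the two sections before it only recall definitions and state the result. It uses the Fourier transform and the integral that defines the quantum dilogarithm. The theorem of Fock and Goncharov (Prop.\ref{prop:FG}) is quoted to say what the constants are, and is not used in evaluating them. The description of the intertwiner through a partial Fourier transform is already in \cite[\S4.2]{FG07}. We have not found eq.\eqref{eq:intro}, or its application to the phase constants, in the literature. The hexagon and octagon identities, which are by-products of Kim's method, are neither needed nor rederived here.

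\section{Representations of quantum cluster varieties}

We recall the construction of \cite{FG07} \cite{FG09}, in the normalization of \cite[\S2--3]{K21}. Fix a positive integer $n$ and a real number $\hbar>0$.

\subsection{Seeds and cluster transformations}

A \ul{\em $\mathcal{D}$-seed} $\Gamma = (\varepsilon,d,\{B_i,X_i\}_{i=1}^n)$ consists of an $n\times n$ integer matrix $\varepsilon$, positive integers $d_1,\ldots,d_n$ such that $(\varepsilon_{ij}/d_j)$ is skew-symmetric, and $2n$ cluster variables. In particular
\begin{align}
\label{eq:diagonal}
\varepsilon_{kk}=0, \qquad \forall k=1,\ldots,n.
\end{align}
The \ul{\em mutation} $\mu_k$ keeps $d$, and replaces $\varepsilon_{ij}$ by $-\varepsilon_{ij}$ if $k\in\{i,j\}$ and by $\varepsilon_{ij} + \frac12(|\varepsilon_{ik}|\varepsilon_{kj} + \varepsilon_{ik}|\varepsilon_{kj}|)$ otherwise. It changes the cluster variables by rational formulas which we shall not need. The \ul{\em seed automorphism} $P_\sigma$ renames each index $i$ as $\sigma(i)$, where $\sigma$ is a permutation. A \ul{\em cluster transformation} is a finite, possibly empty, sequence of these two kinds of moves, applied from right to left to a given seed.

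\vs

Each of the following cluster transformations returns $\Gamma$ to itself, where $i\neq j$:
\begin{align}
\label{eq:relations}
{\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
A_1: & \mu_k\mu_k, & \\
A_1\times A_1: \quad & (\mu_j\mu_i)^2 & \mbox{if $\varepsilon_{ij}\varepsilon_{ji}=0$}, \\
A_2: & P_{(i\,j)}\,\mu_i(\mu_j\mu_i)^2 \quad & \mbox{if $\varepsilon_{ij}\varepsilon_{ji}=-1$}, \\
B_2: & (\mu_j\mu_i)^3 & \mbox{if $\varepsilon_{ij}\varepsilon_{ji}=-2$}, \\
G_2: & (\mu_j\mu_i)^4 & \mbox{if $\varepsilon_{ij}\varepsilon_{ji}=-3$}.
\end{array}}
\end{align}
The \ul{\em saturated cluster modular groupoid} $\wh{\mathcal{G}}^{\mathcal{D}}_{|\Gamma|}$ has as objects the seeds reachable from $\Gamma$. Its morphisms are the cluster transformations, taken modulo those in eq.\eqref{eq:relations} and the relations $P_\sigma P_\gamma = P_{\sigma\gamma}$, $P_\sigma\mu_kP_{\sigma^{-1}} = \mu_{\sigma(k)}$ and $P_{\rm Id}={\rm Id}$.

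\subsection{Quantum dilogarithm function}

\begin{definition}[the non-compact quantum dilogarithm; \cite{F95} \cite{FG09}]
For $h>0$ and $x\in\R$, let $\Phi^h(x) = e^{L(x)}$, where
\begin{align}
\label{eq:L}
L(x) = -\frac14 \int_\Omega \frac{e^{-\ii px}}{\sinh(\pi p)\sinh(\pi h p)}\,\frac{dp}{p}.
\end{align}
The contour $\Omega$ runs from $-\infty$ to $-r$ in $\R$, then along the upper half of the circle $|p|=r$, and then from $r$ to $\infty$ in $\R$, for any $0<r<\min(1,1/h)$.
\end{definition}

By Cauchy's theorem the choice of $r$ does not matter. The substitution $p\mapsto -\overline{p}$, which reverses $\Omega$, shows that $\overline{L(x)}=-L(x)$. Hence
\begin{align}
\label{eq:unitarity}
|\Phi^h(x)|=1, \qquad \forall x\in\R.
\end{align}

\subsection{Construction of intertwiners}

The Hilbert space of every seed is a copy of $\mathscr{H} = L^2(\R^n, da_1\cdots da_n)$, and we identify all these copies. Let $\mathcal{S}\subset\mathscr{H}$ be the ordinary Schwartz space, consisting of the smooth functions all of whose derivatives decay rapidly. (It should not be confused with the space of the same name in \cite{FG09}.)

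\vs

For a seed $\Gamma$ and an index $k$, put $\hbar_k = \hbar/d_k$ and
\begin{align}
\label{eq:x}
{\bf x}^\hbar_k = \pi\ii\hbar_k\frac{\partial}{\partial a_k} - \sum_{j=1}^n \varepsilon_{kj}a_j, \qquad
\til{\bf x}^\hbar_k = \pi\ii\hbar_k\frac{\partial}{\partial a_k} + \sum_{j=1}^n \varepsilon_{kj}a_j.
\end{align}
These operators are essentially self-adjoint on $\mathcal{S}$, as the proof of Prop.\ref{prop:origin} will show, and the same symbols denote their closures. In \cite{K21} one starts from a core contained in $\mathcal{S}$, which gives the same closures.

\begin{definition}[the intertwiners]
\label{def:intertwiners}
To the mutation $\mu_k$ applied to $\Gamma$ one assigns the unitary operator $\pi^\hbar(\mu_k) = {\bf K}^\hbar_k = {\bf K}^{\sharp\hbar}_k \, {\bf K}'_k$ on $\mathscr{H}$. Its \ul{\em automorphism part} and \ul{\em linear part} are
\begin{align*}
{\bf K}^{\sharp\hbar}_k & = \Phi^{\hbar_k}({\bf x}^\hbar_k)\,\Phi^{\hbar_k}(\til{\bf x}^\hbar_k)^{-1}, \\
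({\bf K}'_k f)(a_1,\ldots,a_n) & = f\Big(a_1,\ldots,a_{k-1},\; -a_k+\sum_{j=1}^n \max(-\varepsilon_{kj},0)\,a_j,\; a_{k+1},\ldots,a_n\Big).
\end{align*}
To $P_\sigma$ one assigns the permutation of variables\footnote{In \cite{K21} this formula is written with $\sigma$ in place of $\sigma^{-1}$. The two agree for transpositions, and our proof applies to either.}
$$
(\pi^\hbar(P_\sigma)f)(a_1,\ldots,a_n) = f(a_{\sigma^{-1}(1)},\ldots,a_{\sigma^{-1}(n)}).
$$
For a cluster transformation ${\bf m} = {\bf m}_N\circ\cdots\circ{\bf m}_1$, set $\pi^\hbar({\bf m}) = \pi^\hbar({\bf m}_1)\cdots\pi^\hbar({\bf m}_N)$, where each factor is formed from the seed to which that move is applied.
\end{definition}

\section{Operator identities and the main theorem}

The phase constants are defined by the following result of Fock and Goncharov, which is also the starting point of \cite{K21}.

\begin{proposition}[existence of the phase constants; {\cite[Thm.5.4--5.5]{FG09}}]
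\label{prop:FG}
If a cluster transformation ${\bf m}$ represents an identity morphism of $\wh{\mathcal{G}}^{\mathcal{D}}_{|\Gamma|}$, then $\pi^\hbar({\bf m}) = c_{\bf m}\cdot{\rm Id}$ for some $c_{\bf m}\in{\rm U}(1)$.
\end{proposition}

For the five kinds of sequences in eq.\eqref{eq:relations}, the constant $c_{\bf m}$ is written $c_{A_1}$, $c_{A_1\times A_1}$, $c_{A_2}$, $c_{B_2}$ and $c_{G_2}$. A priori it may depend on the seed, on the indices and on $\hbar$.

\begin{theorem}[main theorem]
\label{thm:main}
Let ${\bf m}$ and ${\bf m}'$ be arbitrary cluster transformations. If $\pi^\hbar({\bf m}) = c\cdot\pi^\hbar({\bf m}')$ for some $c\in\mathbb{C}$, then $c=1$.

In particular, every constant $c_{\bf m}$ of Prop.\ref{prop:FG} equals $1$, and so
$$
c_{A_1}=c_{A_1\times A_1}=c_{A_2}=c_{B_2}=c_{G_2}=1.
$$
\end{theorem}

The second assertion is Kim's theorem \cite[Thm.4.6]{K21}. It is the case of the first in which ${\bf m}'$ is empty.

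\section{Triviality of the phase constants}
\label{sec:proof}

\subsection{Growth of the quantum dilogarithm}

Call a smooth function on $\R^n$ \ul{\em slowly increasing} if it and each of its derivatives are bounded in modulus by polynomials. This class is closed under products and under composition with linear maps. By the Leibniz rule, multiplication by a slowly increasing function maps $\mathcal{S}$ into $\mathcal{S}$. The following estimate is of a standard kind, and we include its proof.

\begin{lemma}[slow growth]
\label{lem:growth}
For every $h>0$, the functions $\Phi^h$ and $1/\Phi^h$ are slowly increasing on $\R$.
\end{lemma}

\begin{proof}
Let $\rho=\frac12\min(1,1/h)$ and $E=\R\cup\{p\in\mathbb{C}: |p|\le\rho\}$. The function $p^2/(\sinh(\pi p)\sinh(\pi hp))$ extends continuously to $E$ and is $O(e^{-|p|})$ as $p\to\pm\infty$. So its modulus is at most $Ce^{-|p|}$ on $E$, for some constant $C$. We may therefore differentiate eq.\eqref{eq:L} under the integral sign $m$ times, which multiplies the integrand by $(-\ii p)^m$.

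Having done so, fix $x\in\R$ and choose the radius $r=\rho/(1+|x|)$. On $\Omega$ we then have $|p|\ge r$ and $|e^{-\ii px}|\le e^{r|x|}\le e^\rho$. Hence
$$
|L^{(m)}(x)| \;\le\; \frac{Ce^\rho}{4r^3}\int_\Omega |p|^m e^{-|p|}\,|dp| \;\le\; \frac{Ce^\rho\,(2\cdot m!+\pi)}{4\rho^3}\,(1+|x|)^3 .
$$
Each derivative of $e^{\pm L}$ is $e^{\pm L}$ times a polynomial in $L',L'',\ldots$, and $|e^{\pm L}|=1$ by eq.\eqref{eq:unitarity}.
\end{proof}

\subsection{Evaluation at the origin}

\begin{proposition}[invariance of the value at the origin]
\label{prop:origin}
For every cluster transformation ${\bf m}$ and every $f\in\mathcal{S}$, one has
$$
\pi^\hbar({\bf m})f\in\mathcal{S} \qquad\mbox{and}\qquad (\pi^\hbar({\bf m})f)(0)=f(0).
$$
\end{proposition}

\begin{proof}
The operators that map $\mathcal{S}$ into $\mathcal{S}$ and preserve the value at $0$ are closed under composition. They include ${\bf K}'_k$ and $\pi^\hbar(P_\sigma)$, which are invertible linear changes of variables. It remains to treat ${\bf K}^{\sharp\hbar}_k$.

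Write a point of $\R^n$ as $(t,b)$, where $t=a_k$ and $b\in\R^{n-1}$ collects the other coordinates. By eq.\eqref{eq:diagonal}, the sum $\sum_j\varepsilon_{kj}a_j$ is a linear function $\ell(b)$ of $b$ alone. The partial Fourier transform
$$
(\mathcal{F}f)(s,b)=\int_\R e^{-2\pi\ii st}f(t,b)\,dt
$$
is unitary on $\mathscr{H}$, maps $\mathcal{S}$ onto $\mathcal{S}$, and turns $\partial/\partial t$ into multiplication by $2\pi\ii s$. So it turns the two operators of eq.\eqref{eq:x} into multiplication by the real linear functions $-2\pi^2\hbar_k s-\ell(b)$ and $-2\pi^2\hbar_k s+\ell(b)$. These multiplication operators are essentially self-adjoint on $\mathcal{S}$, and their functional calculus is pointwise. Thus ${\bf K}^{\sharp\hbar}_k f=\mathcal{F}^{-1}(M\cdot\mathcal{F}f)$, where
$$
M(s,b)=\frac{\Phi^{\hbar_k}\big(-2\pi^2\hbar_k s-\ell(b)\big)}{\Phi^{\hbar_k}\big(-2\pi^2\hbar_k s+\ell(b)\big)} .
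$$
By Lem.\ref{lem:growth} the function $M$ is slowly increasing, so ${\bf K}^{\sharp\hbar}_k f\in\mathcal{S}$. Since $\ell(0)=0$, we have $M(s,0)=1$ for all $s$. Fourier inversion now gives
\[
({\bf K}^{\sharp\hbar}_k f)(0)=\int_\R M(s,0)\,(\mathcal{F}f)(s,0)\,ds=\int_\R(\mathcal{F}f)(s,0)\,ds=f(0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:main}]
Let $f=e^{-(a_1^2+\cdots+a_n^2)}\in\mathcal{S}$. The functions $\pi^\hbar({\bf m})f$ and $c\,\pi^\hbar({\bf m}')f$ agree almost everywhere. Both are continuous by Prop.\ref{prop:origin}, so they agree everywhere. By the same proposition, their values at $0$ are $1$ and $c$. Hence $c=1$.
\end{proof}

\begin{remark}
Prop.\ref{prop:origin} has a classical counterpart. The cluster $\mathcal{X}$-variety lies in the $\mathcal{D}$-variety as the Lagrangian subvariety $B_1=\cdots=B_n=1$, which mutations preserve \cite{FG09}. The variable $B_i$ is represented by multiplication by $e^{2a_i}$. So the invariant distribution $f\mapsto f(0)$ may be thought of as the quantization of this subvariety.
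\end{remark}

\begin{remark}
The proof depends on the presence of both factors in ${\bf K}^{\sharp\hbar}_k$. It does not apply to the irreducible representations of quantum Teichm\"uller space constructed in \cite{K20}, whose phase constants are non-trivial.
\end{remark}

\section{Further research}

In \cite[\S6]{K21} it is asked whether the result extends to sequences that return a seed to itself but are not consequences of eq.\eqref{eq:relations}, such as the sequence of $32$ mutations in \cite{KY}. There are two parts to that question: whether the product of the intertwiners is a scalar, and what the scalar is. Thm.\ref{thm:main} answers the second part for all sequences, without the conjecture on tropical signs of Langlands dual seeds proposed in \cite{K21} for this purpose. The first part is not treated here. It would be interesting to know whether the invariant distribution can also shorten the proof of Prop.\ref{prop:FG}, for general sequences of this kind.

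\end{document}
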